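\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\CA}{C_{\rm A}}\newcommand{\CF}{C_{\rm F}}
\newcommand{\TF}{T_{\rm F}}\newcommand{\Nf}{N_{\rm f}}
\newcommand{\gE}{g_{\rm E}}\newcommand{\gB}{g_{\rm B}}\newcommand{\lB}{\lambda_{\rm B}}
\newcommand{\gam}{\gamma_{\rm E}}
\newcommand{\tr}{{\rm tr}\,}\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Tt}{{\rm T}}\newcommand{\Ll}{{\rm L}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\cI}{{\cal I}}\newcommand{\cD}{{\cal D}}\newcommand{\cP}{{\cal P}}
\newcommand{\sumint}{\hbox{$\sum$}\!\!\!\!\!\!\!\int}
\newcommand{\sla}[1]{#1\!\!\!\!/\,}

\title{The effective gauge coupling of hot QCD:\\
Leading quark contributions at three loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
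\maketitle

\begin{abstract}
We determine the term with the highest power of $\Nf$ in the inverse gauge coupling
$1/\gE^2$ of dimensionally reduced QCD (EQCD), at every loop order and for both color
factors $\CF$ and $\CA$. In $d$ dimensions, all these terms are generated by a single
sum-integral over three scalar one-loop functions. We show that they are
gauge-parameter independent and infrared finite, and write each renormalized
coefficient as a closed-form expression plus a convergent sum of one-dimensional
integrals. This yields the $\Nf^2$ part of the three-loop coupling, so far available
only in terms of unevaluated master sum-integrals, and the $\Nf^3$ part at four loops.
The formula reproduces the quark part of the two-loop coupling and the all-order
large-$\Nf$ beta function. The three-loop terms linear in $\Nf$ are not covered.
\end{abstract}

\section{Introduction}

Static observables of QCD at a high temperature $T$ receive contributions from momenta
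of order $2\pi T$, $gT$ and $g^2T$. The first of these scales can be integrated out
perturbatively. What remains is a three-dimensional gauge theory, electrostatic QCD
(EQCD) \cite{DR,match}, whose main parameters are a screening mass $m_{\rm E}$ and a
gauge coupling $\gE$.

M\"oller and Schr\"oder \cite{MS} reduced the three-loop corrections to both
parameters to master sum-integrals and verified that the gauge parameter cancels. Most
of the masters could not be evaluated. For the mass, the calculation has since been
completed, first in Yang--Mills theory \cite{GMS,BCGS} and recently with quarks
\cite{Chala}; see also \cite{SV}. The coupling is known with quarks at two loops
\cite{LS}. At three loops it has been treated for $\Nf=0$, where it contains an
infrared pole \cite{Ghisoiu,LSS}. To our knowledge, no quark contribution to $\gE^2$
has been evaluated beyond two loops.

Here we obtain the terms $g^{2m+2}\Nf^m$ of $g^2T/\gE^2$ for all $m$. Chains of quark
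loops have been summed before for the beta function \cite{PMP,Gracey} and for the
pressure \cite{Moore,GKV}. We apply this idea to a thermal gluon in a constant
color-magnetic field, where it replaces the reduction to master integrals altogether.

The paper is organized as follows. Section~\ref{se:gE} identifies the relevant
determinant and shows its gauge independence. We reduce it to scalar functions in
Section~\ref{se:red} and discuss the outcome in Section~\ref{se:res}. The last
sum-integral is evaluated in Section~\ref{se:eval}, which is followed by applications
and conclusions. One-loop ingredients, checks and details of the three-loop constant
are collected in the appendices.

\section{Effective gauge coupling}
\label{se:gE}

We consider an SU($N_{\rm c}$) theory with $\Nf$ massless quarks at zero chemical
potential, in $d=3-2\e$ spatial dimensions, and write $\TF=1/2$. Our measure and
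tadpoles are
\begin{equation}
\sumint_P=\Big(\frac{\bar\mu^2e^{\gam}}{4\pi}\Big)^{\e}\,T\sum_{p_0}\int\!\frac{{\rm d}^dp}{(2\pi)^d}\;,\qquad
I_s=\sumint_P\frac1{(P^2)^s}\;,\qquad \hat I_s=\sumint_{\{K\}}\frac1{(K^2)^s}\;,
\end{equation}
where braces denote fermionic frequencies.

In the background field method \cite{Abbott}, the coupling is
$\gE^2=\gB^2T/{\cal Z}$, where $\gB$ is the bare coupling and
${\cal Z}$ multiplies $\frac14F^a_{ij}F^a_{ij}$ in the strictly expanded effective
action \cite{LS}. In the notation of \cite{MS},
${\cal Z}=1+\sum_n\gB^{2n}\Pi'_{{\rm T}n}(0)$. With the $\overline{\rm MS}$ coupling
$h=g^2/(4\pi)^2$ we write
\begin{equation}
\frac{g^2T}{\gE^2}=1+\frac43\,h\,\TF\Nf L_f
+\sum_{m\ge0}h^{m+1}\Big[(\TF\Nf)^m\,Z_m+\mbox{lower powers of }\Nf\Big]\;,
\label{eq:defZ}
\end{equation}
\begin{equation}
L=2\ln\frac{\bar\mu e^{\gam}}{4\pi T}\;,\qquad L_f=L+4\ln2\;.
\end{equation}
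Our aim is to find $Z_m=\CF Z_m^F+\CA Z_m^A$, which arises at $m+1$ loops.

The strictly expanded action is a sum of local gauge-invariant operators. We may
therefore read off ${\cal Z}$ from a constant magnetic field $F_{ij}$ that lies in one
spatial plane and along a unit vector of the Cartan subalgebra. Quarks then carry
charges $q_i$, and a gluon that connects two colors carries $e=q_1-q_2$. On such a
gluon, $\pi_\mu=-iD_\mu$ obeys $[\pi_\mu,\pi_\nu]=ieF_{\mu\nu}$.

If every quark loop of a one-particle irreducible $(m+1)$-loop graph with $m$ quark
loops is shrunk to a point, a single loop is left. These graphs thus sum to
\begin{equation}
\Gamma=\tfrac12\Tr\ln\big[\Delta+(\xi^{-1}-1)\,\pi\otimes\pi+\lB\Pi\big]-\Tr\ln\pi^2\;,
\qquad \Delta_{\mu\nu}=\pi^2\delta_{\mu\nu}+2ieF_{\mu\nu}\;.
\label{eq:det}
\end{equation}
Here $\xi$ is the standard gauge parameter, $\lB=\gB^2\TF\Nf$, and $\lB\Pi$ is the
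quark loop with two quantum gluon legs in the background field.

Gauge independence follows directly. The commutator gives
$\Delta_{\mu\nu}\pi_\nu=\pi_\mu\pi^2$. Gauge invariance of the quark determinant makes
$\Pi_{\mu\nu}\pi_\nu$ proportional to the induced color current. That current vanishes:
its off-diagonal components by invariance under the Cartan subgroup, and the others by
the reflections $\mathbf k\to-\mathbf k$ and $k_0\to-k_0$ of the loop momentum. Hence
\begin{equation}
\Pi_{\mu\nu}\pi_\nu=0=\pi_\mu\Pi_{\mu\nu}\;.
\label{eq:ward}
\end{equation}
The modes $\pi_\mu\chi$ therefore decouple, and on them the operator in
Eq.~\eqref{eq:det} equals $\pi^2/\xi$. The gauge parameter enters only through
$\ln\xi\;\Tr1=0$, so that every $Z_m$ is independent of it. From now on $\xi=1$.

\section{The reduction}
\label{se:red}

We abbreviate $p^2=\mathbf p^2$, $R=P^2$, $y=p^2/R$, $\bar y=1-y$ and
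$F^2=F_{ij}F_{ij}$. A prime denotes $\partial/\partial p^2$ at fixed $p_0$. Further,
$u=(1,\mathbf 0)$ and $(v\wedge w)_{\mu\nu}=v_\mu w_\nu-v_\nu w_\mu$. Traces are taken
per unit volume. In terms of order $F^2$ we average over the orientation of the field,
\begin{equation}
F_{ij}F_{kl}\to F^2\,\frac{\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}}{d(d-1)}\;.
\end{equation}

\subsection{Operators in a constant field}

Every kernel is a straight Wilson line times a translation-invariant function
\cite{Schwinger}. We call the Fourier transform of that function the symbol. Operator
products correspond to
$f\exp(\frac{ie}2\overleftarrow\partial_{\!i}F_{ij}\overrightarrow\partial_{\!j})g$, and
the trace of a product of two operators is the sum-integral of the ordinary product of
their symbols.

The symbol of $e^{-s\bpi^2}$ is
$e^{-sp^2}[1-\frac14s^2e^2F^2+\frac13s^3e^2(Fp)^2+\dots]$. Consequently
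\begin{equation}
f(\bpi^2)\;\to\;f-e^2F^2\,\cD f\;,\qquad
\cD f\equiv\frac{f''}4+\frac{p^2f'''}{3d}\;,\qquad
\sumint_P\cD f=\frac1{12}\sumint_Pf''\;.
\label{eq:D}
\end{equation}

\subsection{The quark loop}

With $\bar x=1-x$, define
\begin{equation}
\langle O\rangle=\Big(\frac{\bar\mu^2e^{\gam}}{4\pi}\Big)^{\e}\,T\sum_{\{k_0\}}
\int_0^1\!{\rm d}x\int_0^\infty\!\frac{s\,{\rm d}s}{(4\pi s)^{d/2}}\;
e^{-s[(k_0-xp_0)^2+x\bar xR]}\;O\;.
\label{eq:avg}
\end{equation}
We shall only need the functions
\begin{equation}
a=\langle1\rangle\;,\qquad b=\langle1/s\rangle\;,\qquad c=\langle s\rangle\;,
\qquad\varphi\equiv\hat I_2-\tfrac12Rc\;.
\end{equation}
Up to normalization, $a$, $b$ and $c$ are the scalar fermionic bubble in $d$, $d+2$ and
$d-2$ dimensions. Trading thermal tensor integrals for dimension shifts is an idea of
\cite{GS}, based on \cite{Tarasov}. The functions are related by
\begin{equation}
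\varphi=2p^2a'+a-(3-d)\bar y\,a\;,\qquad
4p^2b'=2\hat I_1-Ra-2b-2(d-1)\bar y\,b\;.
\label{eq:rec}
\end{equation}

These relations and the following expansion of the symbol of $\Pi$ are derived in
App.~\ref{app:1loop}. At $F=0$, the spatially transverse and the longitudinal
eigenvalues are
\begin{equation}
\Pi_\Tt=2Ra+4b-4\hat I_1\;,\qquad\Pi_\Ll=-4(d-1)\,b\;.
\label{eq:Pi0}
\end{equation}
The terms of first and second order in $F$ are
\begin{align}
\Pi^{(1)}&=2ie\Big\{\varphi F+\Big(a'P-p_0\big[2a'+(3-d)a/R\big]u\Big)\wedge Fp\Big\}\;,
\label{eq:Pi1}\\
\Pi^{(2)}&=\tfrac12F^2\big[(q_1^2+q_2^2)\,Y-e^2X\big]\;.
\label{eq:Pi2}
\end{align}
The tensor $Y$ is transverse to $P$, with eigenvalues given by
\begin{align}
d\,Y_\Tt&=\tfrac23\big[2+d(5-d)\bar y\big]c+4Rc'+\tfrac43(3-d)p^2c'+\tfrac23Rp^2c''
+8a'+\frac{4(d+5)}{3(d-1)}\,p^2a''\;,\nonumber\\
d\,Y_\Ll&=\tfrac23\big[2+d(5-d)\big]c+4Rc'+8a'+\tfrac43(7-d)\,p^2a''\;.
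\label{eq:Y}
\end{align}
Of $X$ we need two components. With $\kappa=-\frac d2a'-p^2a''$, they are
\begin{equation}
\tr X=-2(5-d)\Big(\varphi'+\frac{2\kappa}d\Big)\;,\qquad
X_{00}=-2\varphi'-\frac{4(d-1)}d\,\kappa\;.
\label{eq:X}
\end{equation}

\subsection{Splitting the determinant}

The main step is to separate from $\Pi$ a part that can be diagonalized exactly. Let
$\Delta_s=\Delta-p_0^2$, so that $\Delta_s\bpi=\bpi\,\bpi^2$. Vector fields decompose
into three orthogonal subspaces, each invariant under $\Delta_s$:
\begin{itemize}
\item spatial fields $v$ with $\bpi\cdot v=0$, with projector $\cP_\Tt$;
\item fields $N_\mu\chi$, where $N=(-\bpi^2,p_0\bpi)$, with projector $\cP_\Ll$;
\item gauge modes $\pi_\mu\chi$.
\end{itemize}
Replacing $p^2$ by $\Delta_s$ in Eq.~\eqref{eq:Pi0}, we write
\begin{equation}
\Pi=\Pi_{\rm min}+V\;,\qquad
\Pi_{\rm min}=\Pi_\Tt(\Delta_s)\,\cP_\Tt+\Pi_\Ll(\Delta_s)\,\cP_\Ll\;.
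\end{equation}
The remainder $V$ is of order $F$ and obeys Eq.~\eqref{eq:ward}. In components,
\begin{equation}
(\Pi_{\rm min})_{00}=y\Pi_\Ll\;,\quad
(\Pi_{\rm min})_{0j}=-p_0\frac{\Pi_\Ll}R\,\pi_j\;,\quad
(\Pi_{\rm min})_{ij}=\Pi_\Tt(\Delta_s)_{ij}+\pi_i\,C\,\pi_j\;,
\label{eq:min}
\end{equation}
where the scalar functions are taken at $\bpi^2$. By Eq.~\eqref{eq:rec},
$C=(\bar y\Pi_\Ll-\Pi_\Tt)/p^2=8b'$.

The first-order symbol of Eq.~\eqref{eq:min} is
\begin{equation}
\Pi^{(1)}_{\rm min}=ie\big[(2\Pi_\Tt'+\tfrac12C)F+C'\,Fp\wedge p+p_0(\Pi_\Ll/R)'\,u\wedge Fp\big]\;.
\end{equation}
Let $\hat n=(p_0\hat p-|\mathbf p|u)/\sqrt R$ and $F=F_\perp+F\hat p\wedge\hat p$.
Subtracting from Eq.~\eqref{eq:Pi1} and using Eq.~\eqref{eq:rec}, we find
\begin{equation}
V^{(1)}=2ie\Big[\mu_\perp F_\perp+\frac{p_0}{\sqrt R}\,\mu_\parallel\,F\hat p\wedge\hat n\Big]\;,
\end{equation}
\begin{equation}
\mu_\perp=\varphi-2(Ra)'-6b'\;,\qquad
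\mu_\parallel=(d-2)a-(Ra)'+2(d-1)R\,(b/R)'\;.
\label{eq:mu}
\end{equation}
These two functions act as anomalous magnetic moments of the gluon.

At second order, Eq.~\eqref{eq:min} and
$\pi_iC(\bpi^2)\pi_i=C(\Delta_s)_{ij}\pi_j\pi_i$ give
\begin{equation}
\tr\Pi_{\rm min}=\big[(d-1)\Pi_\Tt+\Pi_\Ll\big](\bpi^2)
+e^2F^2\Big[2\Pi_\Tt''+C'+\frac2d\,p^2C''\Big]\;.
\end{equation}
Apart from the $Y$ term, we thus have $\tr V^{(2)}=e^2F^2w$ and
$V^{(2)}_{00}=e^2F^2w_0$, where
\begin{align}
w&=-\tfrac12\tr X+\cD\big[(d-1)\Pi_\Tt+\Pi_\Ll\big]-2\Pi_\Tt''-8b''-\frac{16}d\,p^2b'''\;,\nonumber\\
w_0&=-\tfrac12X_{00}+\cD\big[y\Pi_\Ll\big]\;.
\label{eq:w}
\end{align}

Now let $D_{\Tt,\Ll}=R+\lB\Pi_{\Tt,\Ll}$ and $G=(\Delta+\lB\Pi_{\rm min})^{-1}$. Through
order $F^2$,
\begin{equation}
2\Gamma=\big[\Tr\ln G^{-1}-2\Tr\ln\pi^2\big]+\lB\Tr GV-\tfrac12\lB^2\Tr(GV)^2\;.
\label{eq:three}
\end{equation}
We take the three terms in turn.

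By Eq.~\eqref{eq:D}, the trace of a function $f$ over scalar modes has the integrand
$-\frac1{12}e^2F^2f''$. For spatial vectors the factor is $2-\frac d{12}$, and hence for
$\cP_\Tt$ it is $\frac{25-d}{12}$. The first term therefore has the integrand
\begin{equation}
e^2F^2\Big[\frac{25-d}{12}\,(\ln D_\Tt)''-\frac1{12}\Big(\ln\frac{D_\Ll}R\Big)''\Big]\;.
\end{equation}

In the second term, $V$ annihilates the gauge modes, and $p_0\pi-N=\pi^2u$. It follows
that
\begin{equation}
\Tr GV=\Tr\frac1{D_\Tt(\Delta_s)}\,V+\Tr\frac1y\Big(\frac1{D_\Ll}-\frac1{D_\Tt}\Big)V_{00}\;.
\end{equation}
Here $V_{00}$ starts at second order. The symbol of $1/D_\Tt(\Delta_s)$ is
$1/D_\Tt+2ieF(1/D_\Tt)'+\dots$, and
$2ie\,\tr FV^{(1)}=\frac4de^2F^2[(d-2)\mu_\perp+2\bar y\mu_\parallel]$.

In the third term only $V^{(1)}$ and the propagator at $F=0$ are needed. The moment
$\mu_\perp$ connects two transverse modes, while $\mu_\parallel$ connects a transverse
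with a longitudinal one.

Finally, the sum over gluon colors replaces $e^2$ by $\gB^2\CA$ and
$\frac12(q_1^2+q_2^2)$ by $\gB^2\CF$. The neutral gluons mix only at order $F^2$, where
just the color trace enters, and are included in this rule.

\section{Structure of the result}
\label{se:res}

Collecting the terms of Eq.~\eqref{eq:three}, we obtain our main result. At fixed $\lB$,
\begin{equation}
{\cal Z}=1+\frac43\lB\hat I_2+\gB^2\,\sumint_P\cI+{\cal O}(\gB^4)\;,
\end{equation}
\begin{align}
\cI={}&2\CF\lB\Big[\frac{(d-1)Y_\Tt}{D_\Tt}+\frac{Y_\Ll}{D_\Ll}\Big]\nonumber\\
&+\CA\bigg\{\frac{25-d}6\,(\ln D_\Tt)''-\frac16\Big(\ln\frac{D_\Ll}R\Big)''
+2\lB\Big[\frac w{D_\Tt}+\frac{w_0}y\Big(\frac1{D_\Ll}-\frac1{D_\Tt}\Big)\Big]\nonumber\\
&\qquad+\frac{8\lB}d\big[(d-2)\mu_\perp+2\bar y\mu_\parallel\big]\Big(\frac1{D_\Tt}\Big)'
-\frac{4\lB^2}d\Big[\frac{(d-2)\mu_\perp^2}{D_\Tt^2}+\frac{2\bar y\mu_\parallel^2}{D_\Tt D_\Ll}\Big]\bigg\}\;.
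\label{eq:main}
\end{align}
The functions are those of Eqs.~\eqref{eq:Pi0}, \eqref{eq:Y}, \eqref{eq:mu} and
\eqref{eq:w}. As always in matching, $\cI$ is expanded in $\lB$ before integrating.

At order $\lB^0$ we recover the one-loop term $\CA(d-25)I_2/6$. The order $\lB^2$ is the
complete $\Nf^2$ part of $\Pi'_{\rm T3}(0)$. In Ref.~\cite{MS} this part consists of the
28 terms with coefficients $\beta_{84},\dots,\beta_{111}$, which involve nine
basketball-type masters. We have not compared the two representations term by term.

The obstacle met in \cite{MS} was that the masters come with coefficients singular in
$\e$. This problem is absent here. In units of $(4\pi)^{-2}$, the only poles of the
one-loop functions are $a\sim\varphi\sim1/\e$ and $b\sim-R/(6\e)$. They cancel in $Y$,
$w$, $w_0$, $\mu_\perp$ and $\mu_\parallel$, and leave $\Pi_{\Tt,\Ll}\sim4R/(3\e)$.
Moreover, Eq.~\eqref{eq:main} depends on $\lB$ only through
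\begin{equation}
\frac{D_{\Tt,\Ll}}{\lB}=\frac R\lambda+\Big[\Pi_{\Tt,\Ll}-\frac{4R}{3\e(4\pi)^2}\Big]\;,
\qquad\lambda=g^2\TF\Nf\;,
\label{eq:ren}
\end{equation}
where we used the coupling renormalization at leading order in $\Nf$. Writing
$\cI=\sum_m\lambda^m\cI_m$, each integrand $\cI_m$ is thus finite at $d=3$. Only the last
sum-integral can produce poles.

We have checked Eq.~\eqref{eq:main} against two known results, as detailed in
App.~\ref{app:check}. It gives the finite two-loop quark terms of \cite{LS}
analytically, and its ultraviolet poles give the large-$\Nf$ beta function of
\cite{PMP,Gracey} to all orders.

\section{Evaluation of the remaining sum-integral}
\label{se:eval}

From here on we set $2\pi T=1$, so that $p_0=n$ is an integer, and absorb a factor
$(4\pi)^2$ into every loop. Following the strategy of Arnold and Zhai \cite{AZ}, we
subtract the large-momentum behavior and treat the rest in three dimensions.

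\subsection{Large-momentum part}

Let $\cI^\infty$ be the integrand obtained by dropping $\hat I_1$, keeping
$\hat I_2=1/\e+L_f+{\cal O}(\e)$, and inserting the vacuum functions
\begin{equation}
a^\infty=\frac{\Gamma(\e)\Gamma^2(1-\e)}{\Gamma(2-2\e)}\Big(\frac{\bar\mu^2e^{\gam}}R\Big)^{\e},\qquad
b^\infty=-\frac{Ra^\infty}{2d}\;,\qquad\varphi^\infty=(d-2)\,a^\infty\;.
\end{equation}
With $\sigma=1-\e$ and $\rho=4\sigma a^\infty/d$, one has $\Pi_\Tt=\Pi_\Ll=R\rho$ and
$\mu_\perp=\mu_\parallel=-\e\rho/(4\sigma)$.

The term with $k$ powers of $\rho$ is $R^{-2-k\e}$ times a linear function of $y$. Under
the integral we can replace $y/d$ by $\eta=1/(4+2k\e)$. Omitting the one-loop term, this
gives
\begin{equation}
\sumint_P\cI^\infty=\sum_{k\ge1}\e\,(\CF r_k^F+\CA r_k^A)\sumint_P\frac{(-\lB\rho)^k}{R^2}
+\CF\lB\hat I_2\sum_{k\ge0}t_k\sumint_P\frac{(-\lB\rho)^k}{R^2}\;,
\label{eq:asy}
\end{equation}
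where
\begin{align}
t_k&=\tfrac83(d-1)(d-4)\big[(d+1)\eta-1\big]\;,\nonumber\\
r_k^F&=\frac{4d(1+\e)}{3\sigma\e}\big[1-2\e+4\e^2-(4-7\e+11\e^2-2\e^3)\eta\big]\;,\nonumber\\
r_k^A&=\frac{d\sigma}2-2(d-2)
-2(1+\e)\Big[\frac{d\e}\sigma+\eta\Big(2+\frac{d\sigma}3-\frac{d(1+\e)}\sigma\Big)\Big]\nonumber\\
&\quad-(1-2\eta)\Big[\frac{2+2(k-1)\e}\sigma+\frac{(k-1)\e}{4\sigma^2}\Big]-\frac{(24-d)(1+k\e)}6\;.
\label{eq:r}
\end{align}
The first line of $r_k^A$ comes from $w$, and the second from the magnetic moments and
the logarithms. The sum-integrals are tadpoles,
\begin{equation}
I_{2+k\e}=\frac{2(\bar\mu^2e^{\gam})^\e\,\Gamma(\frac12+(k+1)\e)}{\sqrt\pi\,\Gamma(2+k\e)}\;
\zeta\big(1+2(k+1)\e\big)\;.
\end{equation}
After inserting $\lB=\lambda/(1-\frac{4\lambda}{3\e})$, we call the $\e^0$ coefficient of
$\lambda^m$ in Eq.~\eqref{eq:asy} $Z_m^\infty$.

For three loops we need, up to ${\cal O}(\e^3)$,
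\begin{align}
r_1^F&=1+\tfrac{11}6\e+\tfrac{133}{12}\e^2\;,& r_2^F&=3-2\e+18\e^2\;,\nonumber\\
r_1^A&=-5-7\e-\tfrac{13}2\e^2\;,& r_2^A&=-5-\tfrac{97}8\e-\tfrac{83}8\e^2\;.
\end{align}
The poles at order $\lambda^2$ are then
\begin{equation}
\CF\Big(\frac8{9\e^2}-\frac{44}{27\e}\Big)+\CA\Big(\frac{40}{27\e^2}-\frac{158}{81\e}\Big)\;,
\label{eq:poles}
\end{equation}
which cancel against those of $1/\gB^2$. With $\Xi=\zeta(2)-2\gam^2-4\gamma_1$, where
$\gamma_1$ is the first Stieltjes constant, the finite parts are
\begin{align}
Z_1^\infty&=\CF\Big(\frac43L+\frac83L_f+1\Big)+\CA\Big(\frac{20}3L+\frac{62}9\Big)\;,
\label{eq:Z1inf}\\
Z_2^\infty&=\frac{16}9\CF\Big(\frac{L^2}2-2LL_f-\frac{19}6L-\frac{L_f}3-\frac{71}{72}+\Xi\Big)
-\frac{80}9\CA\Big(\frac{L^2}2+\frac{203}{120}L+\frac{37}{24}+\Xi\Big)\;.
\label{eq:Z2inf}
\end{align}

\subsection{Thermal remainder}

At $d=3$ the momentum integral in $c$ is elementary. With $M=|k_0|+|k_0-p_0|$ and
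$\omega=|n|+ip$,
\begin{equation}
\frac{Rc}2=\sum_{\{k_0\}}\frac R{|k_0|(p^2+M^2)}
=2\,{\rm Re}\,\psi\Big(\frac{1+\omega}2\Big)-2\psi\Big(\frac12\Big)\;.
\end{equation}
Equations~\eqref{eq:rec} then fix $a$ and $b$, because these are power series in $p^2$
while the homogeneous solutions are odd in $p$. With $\ell=\ln(\bar\mu^2/R)$ and
$\tau=\hat I_1/R=-1/(6R)$, we find, up to ${\cal O}(\e)$,
\begin{equation}
\varphi=\frac1\e+\ell+2(1-2y)\tau+\Phi\;,\quad
a=\frac1\e+\ell+2+2\tau+A\;,\quad
b=-\frac R6\Big(\frac1\e+\ell+\frac83+B\Big)\;,
\label{eq:d3}
\end{equation}
\begin{equation}
\Phi=-2\,{\rm Re}\Big[\psi\Big(\frac{1+\omega}2\Big)-\ln\frac\omega2-\frac1{6\omega^2}\Big],\quad
A(p)=\int_0^1\!{\rm d}x\,\Phi(xp)\;,\quad B(p)=3\int_0^1\!{\rm d}x\,x^2A(xp)\;.
\end{equation}
For $n=0$, power divergences at the lower limit are dropped, here and below.

The thermal corrections to the one-loop functions are of relative order $1/R$ at large
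$R$, in any direction. By Stirling's formula, $\Phi$, $A$ and $B$ are even of order
$1/R^2$. Hence $\cI_m-\cI_m^\infty$ falls off like $R^{-3}$ times logarithms, and its
sum-integral converges in the ultraviolet.

The infrared is harmless as well. For $n\ne0$ the integrand is regular at $p=0$, since
there $\Pi_\Tt=\Pi_\Ll$. For $n=0$, $\cI_m$ is a Laurent series in $p^2$, and
$\cI_m^\infty$ consists of powers $p^{-4-2k\e}$. With the measure $p^{2-2\e}{\rm d}p$,
no term behaves as ${\rm d}p/p$. There is thus no infrared pole at any order, in
contrast to the pure-glue sector \cite{LSS}, and we can set $d=3$. For every $m$,
\begin{equation}
Z_m=Z_m^\infty+\sum_{n=-\infty}^\infty\delta_{m,n}\;,\qquad
\delta_{m,n}=\frac4\pi\int_0^\infty\!{\rm d}p\,p^2\,\big[\cI_m-\cI_m^\infty\big]_{\e\to0}\;.
\label{eq:Zm}
\end{equation}

\subsection{Three and four loops}

Since $\gE^2$ does not depend on $\bar\mu$, the coefficients obey
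\begin{equation}
\frac{{\rm d}Z_m}{{\rm d}L}=-\hat\beta_m-\frac43(m-1)Z_{m-1}\qquad(m\ge1)\;,
\label{eq:rg}
\end{equation}
where $\hat\beta_m$ multiplies $(h\TF\Nf)^m$ in ${\rm d}h^{-1}/{\rm d}\ln\bar\mu^2$. It
suffices to evaluate Eq.~\eqref{eq:Zm} at one scale, and we choose $L_f=0$. The
three-loop remainder is written out in App.~\ref{app:3loop}. The contributions are
\begin{center}
\begin{tabular}{c|rrr|r}
$L_f=0$&$Z_m^\infty$&$\delta_{m,0}$&$\sum_{n\ne0}\delta_{m,n}$&sum\\\hline
$Z_2^F$&$22.946$&$85.339$&$-2.505$&$105.78$\\
$Z_2^A$&$-17.465$&$-1.979$&$0.862$&$-18.58$\\\hline
$Z_3^F$&$235.6$&$125.6$&$-6.9$&$354.3$\\
$Z_3^A$&$-92.4$&$23.3$&$0.6$&$-68.5$
\end{tabular}
\end{center}
Equation~\eqref{eq:Zm} is exact, whereas these decimals come from quadratures done by
hand. We estimate their errors as $0.01$ at three loops and $0.5$ at four loops. These
estimates are not rigorous bounds.

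Integrating Eq.~\eqref{eq:rg}, the $\Nf^2$ coefficient of the three-loop coupling is
\begin{align}
Z_2={}&\CF\Big[-\frac83L^2-\frac89\big(17+40\ln2-7\zeta(3)\big)L+36.79\Big]\nonumber\\
+{}&\CA\Big[-\frac{40}9L^2-\frac2{27}\big(251+96\ln2+20\zeta(3)\big)L-54.57\Big]\;.
\label{eq:Z2}
\end{align}
The $\Nf^3$ coefficient at four loops is $Z_3\approx-212\,\CF+155\,\CA$ at $L=0$.

\section{Applications}
\label{se:app}

The coupling $\gE^2$ sets the scale of magnetostatic observables, such as the spatial
string tension \cite{LS}. For $N_{\rm c}=3$ and $L=0$, the leading quark terms in
Eq.~\eqref{eq:defZ} at two, three and four loops are
\begin{equation}
\frac{g^2T}{\gE^2}\;\ni\;35.58\,\Nf\,h^2-28.66\,\Nf^2\,h^3+23\,\Nf^3\,h^4\;.
\end{equation}
For $\Nf=3$ and $g^2=2$ they amount to $1.7\times10^{-2}$, $-5.2\times10^{-4}$ and
$1.6\times10^{-5}$. This part of the series is well behaved. Since $\Nf=3$ is not
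large, it should not be taken as an estimate of the full three-loop correction.

A second application is the response of the plasma to an ordinary magnetic field, whose
leading QCD corrections were studied in \cite{susc}. Gluons are neutral with respect to
this field, so that $e=0$ in Eqs.~\eqref{eq:Pi1} and \eqref{eq:Pi2}, and only $Y$
contributes. For quarks with electric charges $Q_f$, the hard contribution to the
inverse static QED coupling $1/e_{\rm em}^2$ is
\begin{equation}
\frac{N_{\rm c}\sum_fQ_f^2}{(4\pi)^2}\Big[\frac43L_f+\CF\sum_{m\ge1}h^m(\TF\Nf)^{m-1}Z_m^F\Big]
\end{equation}
in the $\overline{\rm MS}$ scheme, keeping the highest power of $\Nf$ at each order.
Equation~\eqref{eq:Z2} thus also supplies the hard $\alpha_s^2\Nf$ term of the magnetic
susceptibility.

\section{Conclusions}

We have reduced the leading quark contributions to $1/\gE^2$, at all loop orders, to the
single sum-integral of Eq.~\eqref{eq:main}. They are gauge-parameter independent and
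infrared finite, and their renormalized values follow from Eq.~\eqref{eq:Zm}. At three
loops this settles two of the five fermionic color structures left open in \cite{MS}.

The structures $\Nf\CF^2$, $\Nf\CF\CA$ and $\Nf\CA^2$ remain to be evaluated before the
spatial string tension of full QCD can be compared with lattice data at this order. They
involve genuine two-loop graphs in the background field and lie beyond the determinant
studied here. Our result provides a test for the automated methods of \cite{Chala,SV},
should these be applied to the coupling.

\appendix

\section{One-loop sum-integrals in a constant field}
\label{app:1loop}

Let $K'=K-P$. In Eq.~\eqref{eq:avg}, the propagators $(K^2)^{-i-1}(K'^2)^{-j-1}$
correspond to the weight $(s\bar x)^i(sx)^j/(i!\,j!)$. Spatial momenta are replaced by
$\mathbf k\to x\mathbf p$ and $\mathbf k'\to-\bar x\mathbf p$, plus Gaussian contractions
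$\delta_{ij}/(2s)$. With $\nu=k_0-xp_0$, the average is invariant under
$(x,\nu)\to(\bar x,-\nu)$, and $\langle sx\bar x\,O\rangle=-\langle O\rangle'$ for $O$
independent of $p^2$.

Put $a_j=\langle s^j\rangle$, $J_j=\Gamma(j+2)\hat I_{j+2}$, $v=2x-1$ and
$\Omega=2k_0-p_0$. Two integrations by parts in $x$ and one in $s$ give
\begin{align}
\langle s^{j+1}v\,(p_0\Omega+p^2v)\rangle&=2(J_j-a_j)\;,\qquad
\langle s^{j+1}\Omega\,(p_0\Omega+p^2v)\rangle=2p_0J_j\;,\nonumber\\
\langle s^{j+1}(\Omega^2-2p_0v\Omega-p^2v^2)\rangle&=(4j+8-2d)a_j-Ra_{j+1}\;.
\end{align}
Solving for the three moments and using $v^2=1-4x\bar x$, we get
\begin{equation}
4p^2a_j'=2J_j-Ra_{j+1}-2a_j+2(2j+3-d)\bar y\,a_j\;,\qquad
\langle sv\nu\rangle=-p_0\Big[2a'+\frac{3-d}R\,a\Big]\;.
\label{eq:recj}
\end{equation}
For $p_0=0$ the first identity alone suffices. The cases $j=0,-1$ are
Eq.~\eqref{eq:rec}.

The symbol of $\sla\pi^{-1}$ for a quark of charge $q$ is
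$S_0+qS_1+q^2S_2+\dots$ \cite{Schwinger,NSVZ}. With antisymmetrized Dirac matrices
$\gamma_{\alpha\beta\rho}$, and after averaging $S_2$,
\begin{equation}
S_0=\frac{\sla K}{K^2}\;,\quad
S_1=-\frac i2\,\frac{F_{\alpha\beta}K_\rho\gamma_{\alpha\beta\rho}}{K^4}\;,\quad
S_2=\frac{2F^2}d\,\sla E\;,\quad E_\mu=\frac{k^2K_\mu-K^2k_\mu}{K^8}\;,
\end{equation}
where $k_\mu=(0,\mathbf k)$. The symbol of the quark loop is the sum-integral of
$\tr[\gamma_\mu S^{q_1}(K)\gamma_\nu S^{q_2}(K')]$ over $K$.

At zeroth order, $2K\cdot K'=K^2+K'^2-R$ gives $\Pi_\Tt$ directly, as well as
$\tr\Pi=2(d-1)(Ra-2\hat I_1)$. This proves Eq.~\eqref{eq:Pi0}.

At first order, let
$H_{\alpha\beta\rho}=F_{\alpha\beta}K_\rho+\mbox{cyclic}$, and define $H'$ likewise with
$K'$. Then $\tr[S_1(K)\gamma_\alpha\gamma_\beta\gamma_\rho]=4iH_{\alpha\beta\rho}/K^4$.
After symmetrization the two insertions combine to
\begin{equation}
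\Pi^{(1)}=2ie\big[F\,\langle sK\!\cdot\!K'-1\rangle+\langle sv\nu\rangle\,u\wedge Fp
-\langle sx\bar x\rangle\,P\wedge Fp\big]\;.
\end{equation}
Since $\langle sK\cdot K'\rangle=a+\varphi$, this is Eq.~\eqref{eq:Pi1}.

At second order, $\Pi^{(2)}=F^2[(q_1^2+q_2^2)U+q_1q_2X]$, so that $Y=2U+X$. The insertion
of $S_2$ gives $\tr U=\frac8d(d-1)U_1$ and $U_\Tt=\frac8d(U_1+U_2)$. Here, with $\perp$ a
single spatial direction orthogonal to $\mathbf p$,
\begin{align}
U_1&=\sumint_{\{K\}}\frac{E\cdot P}{K'^2}
=\sumint_{\{K\}}\Big[\frac{k^2-2\,\mathbf k\cdot\mathbf p}{2K^6K'^2}+\frac{Rk^2}{2K^8K'^2}-\frac{k^2}{2K^8}\Big]\nonumber\\
&=\frac d{48}\big[1+2(5-d)\bar y\big]c+\frac d{16}Rc'+\frac{3-d}{12}p^2c'+\frac{Rp^2c''}{24}
+\frac d8a'+\frac{p^2a''}4\;,\\
U_2&=\sumint_{\{K\}}\frac{2E_\perp K_\perp}{K'^2}
=\Big\langle\frac{s^2\bar x^3}6\Big(\frac{d+2}{2s}+x^2p^2\Big)-\frac{s\bar x^2}2\Big\rangle
=\frac{d-4}{24}c+\frac{d-2}8a'+\frac{p^2a''}{12}\;.
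\end{align}
In $U_1$ we removed $a_2$ by Eq.~\eqref{eq:recj}. Two insertions of $S_1$ give
\begin{equation}
F^2X_{\mu\nu}=4\sumint_{\{K\}}
\frac{\frac12(H_{\mu\alpha\beta}H'_{\nu\alpha\beta}+H_{\nu\alpha\beta}H'_{\mu\alpha\beta})
-\frac16\delta_{\mu\nu}H_{\alpha\beta\rho}H'_{\alpha\beta\rho}}{K^4K'^4}\;.
\end{equation}
After averaging, only the numerators $K\cdot K'$, $\mathbf k\cdot\mathbf k'$ and
$k_\perp^2$ occur. They integrate to $-\varphi'$, $\kappa$ and $-a'/2$, respectively.
This yields Eq.~\eqref{eq:X} and
\begin{equation}
d\,X_\Tt=-2(4-d)\varphi'+4(3-d)\Big[a'+\frac{p^2a''}{d-1}\Big]\;.
\end{equation}
For $q_1=q_2$, Eq.~\eqref{eq:ward} reads $P_\mu Y_{\mu\nu}=0$. Hence
$Y_\Ll=\tr Y-(d-1)Y_\Tt$, and Eq.~\eqref{eq:Y} follows.

\section{Checks of the result}
\label{app:check}

\paragraph{Two-loop coupling.}
With $\theta=p^2\partial/\partial p^2$, the remainders can be simplified by
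\begin{gather}
\int_0^\infty\!\frac{{\rm d}p\,p^2}{R^2}\Big[\theta f+\Big(\frac32-2y\Big)f\Big]=0\;,
\label{eq:ibp}\\
\theta y=y\bar y\;,\quad\theta\ell=-y\;,\quad\theta\tau=-y\tau\;,\quad
2\theta A=\Phi-A\;,\quad2\theta B=3(A-B)\;.\nonumber
\end{gather}
Denoting equality up to such terms by $\simeq$, Eqs.~\eqref{eq:main} and \eqref{eq:d3} give
\begin{equation}
R^2(\cI_1-\cI_1^\infty)\simeq\CF\Big[\Big(\frac4y-16+\frac{32}3y\Big)\Phi+\frac{40}3\tau\Big]
+\CA\Big[\Big(\frac2{3y}-\frac43\Big)\Phi-\frac{32}3\tau\Big]\;.
\end{equation}
The integrals can be done by residues. One finds $\delta_{1,0}=(4\CF+2\CA)\pi^2/3$ and,
for $n\ge1$,
\begin{equation}
\delta_{1,n}=\CF\Big(\frac83\chi_n-\frac43\tilde\chi_n\Big)+\CA\Big(\frac43\chi_n+\frac5{9n^3}\Big)\;,
\end{equation}
where $\chi_n=\psi^{(1)}(n+\frac12)-\frac1n$ and
$\tilde\chi_n=n\psi^{(2)}(n+\frac12)+\frac1n$. The sums are
$\sum\chi_n=1+2\ln2-\frac{\pi^2}4$ and
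$\sum\tilde\chi_n=\frac74\zeta(3)-\frac12-2\ln2$. Adding Eq.~\eqref{eq:Z1inf}, the terms
with $\pi^2$ cancel and
\begin{equation}
Z_1=\CF\Big[4L+\frac{23+80\ln2-14\zeta(3)}3\Big]
+\CA\Big[\frac{20}3L+\frac{2\,(43+24\ln2+5\zeta(3))}9\Big]\;.
\end{equation}
This agrees with the expansion of $\Pi'_{\rm T2}(0)$ given in \cite{LS,MS}.

\paragraph{Beta function.}
By the standard large-$\Nf$ argument \cite{PMP}, the simple poles of a bubble chain are
fixed by its coefficient continued to $k=-1$. Here this means $\hat\beta_m=(4/3)^mf_{m-1}/m$, with
\begin{equation}
\sum_jf_j\e^j=\frac{d\,\Gamma(2-2\e)\,\big(\CF r^F_{-1}+\CA r^A_{-1}\big)}
{3\sigma\,\Gamma(1+\e)\Gamma^2(1-\e)\Gamma(2-\e)}\;.
\end{equation}
Equation~\eqref{eq:r} gives $t_{-1}=0$ and
\begin{equation}
r^F_{-1}=-\frac{2(3-2\e)(1-2\e)(1+\e)}{2-\e}\;,\qquad
r^A_{-1}=-\frac{20-43\e+32\e^2-14\e^3+4\e^4}{2(1-\e)(2-\e)}\;.
\end{equation}
This is the known all-order result \cite{PMP,Gracey}. Its first terms,
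\begin{equation}
\hat\beta_1=-4\CF-\frac{20}3\CA\;,\quad
\hat\beta_2=\frac{44}9\CF+\frac{158}{27}\CA\;,\quad
\hat\beta_3=\frac{1232}{243}\CF+\frac{424}{243}\CA\;,
\end{equation}
agree with the four-loop beta function \cite{RVL} and with Eq.~\eqref{eq:poles}.

\section{The three-loop remainder}
\label{app:3loop}

We set $L_f=0$, expand Eq.~\eqref{eq:main} to order $\lambda^2$, and use
Eq.~\eqref{eq:ibp} to remove all derivatives and mixed products of $\Phi$, $A$ and $B$.
The result is $R^2(\cI_2-\cI_2^\infty)\simeq\frac{16}9\CF{\cal R}_F+\CA{\cal R}_A$, with
\begin{align}
{\cal R}_F={}&\Big(\frac12-\frac{13}{4y}\Big)\Phi^2-6(1-5y+6y^2)A^2-\frac23y(1+12y-48y^2)B^2
-\tau\Big(10\ell+\frac{145}6\Big)\nonumber\\
&+\Phi\Big[\ell\Big(10-\frac2y-8y\Big)+\frac{49}2-\frac{27}{4y}-12y+\tau\Big(13-\frac5y-6y\Big)\Big]\;,\\
{\cal R}_A={}&\Big(\frac2y-\frac43\Big)\Phi^2-8(1-2y)A^2+\frac{16}{27}y(5-24y)B^2
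+\tau\Big(\frac{128}9\ell+\frac{1136}{27}\Big)-8\tau^2\nonumber\\
&+\Phi\Big[\frac89\ell\Big(2-\frac1y\Big)+\frac{32}{27}\Big(4-\frac5y\Big)
+\tau\Big(\frac{20}{3y}-\frac{160}9+\frac{32}3y\Big)\Big]\;.
\end{align}

For $n=0$ we have $y=1$ and
\begin{equation}
\Phi=\bar\Phi-\ell+2\tau\;,\qquad A=\bar A-\ell-2-2\tau\;,\qquad B=\bar B-\ell-\tfrac83-6\tau\;.
\end{equation}
With $\zeta_o(s)=(1-2^{-s})\zeta(s)$ and $0<{\rm Re}\,s<2$, the barred functions are
\begin{equation}
\{\bar\Phi,\bar A,\bar B\}=-\int\!\frac{{\rm d}s}{2\pi i}\,
\frac{2\pi\,\zeta_o(1+s)\,p^s}{\sin(\pi s/2)}\,
\Big\{1,\;\frac1{1+s},\;\frac3{(1+s)(3+s)}\Big\}\;.
\end{equation}
The terms linear in them reduce to $(-\frac83-32\tau)\bar\Phi$ in ${\cal R}_F$ and to
$(\frac23+\frac{100}9\tau)\bar\Phi$ in ${\cal R}_A$. They are fixed by
$\int{\rm d}p\,\bar\Phi/p^2=-\pi^3/4$ and $\int{\rm d}p\,\bar\Phi/p^4=\pi^5/48$. For the
squares, Parseval's formula gives
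\begin{equation}
\{Q_\Phi,Q_A,Q_B\}=16\int_{-\infty}^\infty\!{\rm d}t\,\frac{|\zeta_o(\frac32+it)|^2}{\cosh\pi t}\,
\Big\{1,\;\frac1{t^2+\frac94},\;\frac9{(t^2+\frac94)(t^2+\frac{49}4)}\Big\}\;,
\end{equation}
where $Q_\Phi=28\zeta(3)$, $Q_A\approx14.22495$ and $Q_B\approx10.35639$. Altogether,
\begin{align}
\delta_{2,0}={}&\frac{16}9\CF\Big[-77\zeta(3)-12Q_A+\frac{70}3Q_B+\frac{8\pi^2}3+\frac{4\pi^4}9\Big]\nonumber\\
&+\CA\Big[\frac{56}3\zeta(3)+8Q_A-\frac{304}{27}Q_B-\frac{2\pi^2}3-\frac{25\pi^4}{162}\Big]\;.
\end{align}

For $n\ne0$, the terms without $\Phi$, $A$ or $B$ sum to
\begin{equation}
\CF\Big[\frac{40}{27}\Sigma+\frac{350}{81}\zeta(3)\Big]
-\CA\Big[\frac{32}{27}\Sigma+\frac{332}{81}\zeta(3)+\frac{\zeta(5)}{18}\Big]
\approx-2.3863\,\CF+1.0797\,\CA\;,
\end{equation}
where $\Sigma=2\zeta'(3)-(2\gam+4\ln2)\zeta(3)$. The other terms are small and dominated
by $|n|=1$. Substituting $p=|n|\tan\vartheta$ and expanding in $\cos2k\vartheta$, those
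linear in $\Phi$ give $-0.0774\,\CF-0.2246\,\CA$, and the squares give
$-0.0415\,\CF+0.0073\,\CA$.

The four-loop zero mode was obtained directly from Eq.~\eqref{eq:main}, by the
trapezoidal rule in $\ln p$ with step $\ln2$ and with both tails summed from their series
expansions. At three loops the same rule gives $85.34\,\CF-1.98\,\CA$, which confirms
$\delta_{2,0}$. For the four-loop modes $n\ne0$, the terms without $\Phi$, $A$ or $B$
were summed analytically. Those linear in these functions were integrated with step
$\pi/12$ in $\vartheta$ for $|n|=1$, and approximated by their leading Stirling term
otherwise. The nonlinear terms, of size $0.1$ or less, were only estimated.

\end{document}
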